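\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}

\title{\Large\bf The extremal function for clique minors\\ in matroids over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for each prime power $q$, a simple $\GF(q)$-representable matroid of rank $r$ with no $M(K_t)$-minor has at most $t^{O(1)}q^t r$ elements. This is best possible up to the polynomial factor, and it lowers the exponent in the previous bound from order $t^2\log t$ to $t+O(\log t)$. The same estimate follows for the number of independent sets needed to cover such a matroid. For arbitrary matroids that exclude a fixed line and $M(K_t)$, we obtain the bound $2^{O(t\log^2t)}r$.
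\end{abstract}

\section{Introduction}\label{intro}

A matroid $N$ is a \emph{minor} of a matroid $M$ if deletions and contractions turn $M$ into a copy of $N$. A \emph{point} of $M$ is a flat of rank 1, and $\eps(M)$ denotes the number of points. One of the basic problems of extremal matroid theory is to determine how large $\eps(M)$ can be, in terms of the rank $r(M)$, when a given minor is forbidden.

For graphs this problem is well understood. Mader \cite{Mader67} showed that excluding a $K_t$-minor bounds the ratio of edges to vertices. Kostochka \cite{Kostochka} and Thomason \cite{Thomason} showed that the best bound has order $t\sqrt{\log t}$. Exact answers are known for many small excluded minors, such as $K_7$ \cite{Mader68} and the Petersen graph \cite{HW}. For matroids a line must be excluded as well, since a matroid of rank 2 may have any number of points. For $\ell\geq2$, let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. Note that $\cU(q)$ contains all $\GF(q)$-representable matroids. Kung \cite{Kung87} gave a linear bound for binary matroids with no $M(K_5)$-minor. Geelen and Whittle \cite{GW} extended Mader's theorem to all of $\cU(\ell)$, and their result supplies the linear case of the Growth Rate Theorem \cite{GKW}.

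\subsection{Clique Minors}

For $t\geq 3$, let $c_q(t)$ be the supremum of $\eps(M)/r(M)$ over all $\GF(q)$-representable matroids $M$ of positive rank with no $M(K_t)$-minor. Let $c^*_\ell(t)$ be the corresponding supremum over $\cU(\ell)$. The bound of Geelen and Whittle on these quantities is doubly exponential in $t$. The strongest previous bound known to us is due to Nelson, Norin and Rivera Oma\~na \cite{NNR}. It is a power of $\ell$ whose exponent has order $t^2\log t$. The standard examples give only $c_q(t)\geq q^{t-3}$, so the order of the exponent was left open. Our main theorem determines the exponent asymptotically over every finite field.

\begin{thm}\label{main}
For every prime power $q$ there is a constant $C$ such that, for all $t\geq3$,
$$q^{t-3}\leq c_q(t)\leq t^Cq^t.$$
\end{thm}

Without representability we determine the exponent up to a factor $O(\log^2t)$.

\begin{thm}\label{general}
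For every $\ell\geq2$ there is a constant $C$ such that $c^*_\ell(t)\leq 2^{Ct\log^2t}$ for all $t\geq3$.
\end{thm}

Both theorems rest on the next result. It says that, up to a polynomial factor, the density of a matroid with no $M(K_t)$-minor is accounted for by a single minor of polynomial rank.

\begin{thm}\label{local}
For all $\ell\geq2$ and $t\geq3$ there is an integer $m=O(\ell t\log(\ell t))$ with the following property. If $M\in\cU(\ell)$ has positive rank and no $M(K_t)$-minor, then $M$ has a minor $N$ with
$$1\leq r(N)\leq m^{16}\qquad\text{and}\qquad \eps(N)\geq \frac{1}{2m^{12}}\cdot\frac{\eps(M)}{r(M)}.$$
\end{thm}

To use Theorem~\ref{local} we need a good bound in low rank. Geelen and Kabell \cite{GK} proved that a matroid in $\cU(\ell)$ with no large projective geometry as a minor has polynomially many points. Over a finite field we prove the following version, in which the dependence on the excluded geometry is sharp.

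\begin{thm}\label{lowrank}
For every power $q$ of a prime $p$ there is a constant $C$ such that, for all $t\geq 2$, every $\GF(q)$-representable matroid of rank $r\geq1$ with no $\PG(t-1,p)$-minor has at most $q^t(2r)^C$ points.
\end{thm}

\subsection{Extremal Matroids}

The lower bound in Theorem~\ref{main} comes from a known construction; see \cite{NNR}. Let $W$ be a subspace of $\GF(q)^r$ of dimension $t-3$, and extend a basis of $W$ to a basis of $\GF(q)^r$ by adding $u_1,\dots,u_{r-t+3}$. The \emph{crown} is the matroid formed by one vector from each point of $W$ and all vectors of the cosets $u_i+W$. It is simple, has rank $r$, and has at least $q^{t-3}(r-t+3)$ elements. It has no $M(K_t)$-minor (Appendix~\ref{app} gives the short proof). Letting $r\to\infty$ shows that $c_q(t)\geq q^{t-3}$. We do not know whether the factor $t^C$ in Theorem~\ref{main} can be replaced by a constant.

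\subsection{Matroid Colouring}

A \emph{colouring} of a matroid is a partition of its ground set into independent sets. By Edmonds' theorem \cite{Edmonds}, $k$ colours suffice if and only if $|X|\leq k\,r(X)$ for every set $X$ of elements. Applying Theorem~\ref{main} to every restriction gives the following.

\begin{cor}
For every prime power $q$ there is a constant $C$ such that, for all $t\geq3$, every simple $\GF(q)$-representable matroid with no $M(K_t)$-minor has a colouring with $\lceil t^Cq^t\rceil$ colours.
\end{cor}

Crowns of large rank need at least $q^{t-3}$ colours, so this too is tight up to the polynomial factor.

\subsection{Notation}

Matroid terminology follows Oxley \cite{Oxley}. Graphs are simple, and logarithms have base 2. We write $X+x$ for $X\cup\{x\}$ when $X$ is a set of matroid elements. A \emph{triangle} is a circuit of size 3. The \emph{triangle graph} of a simple matroid $M$ has vertex set $E(M)$, and two elements are adjacent if some triangle contains both. We write $\deg(x)$ for the degree of $x$ in this graph.

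We repeatedly use the fact that a graph with $v$ vertices and $e>0$ edges has a subgraph of minimum degree at least $e/v$. We also use four published results.

\begin{thm}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason}]\label{KT}
There is a constant $c$ such that, for $t\geq2$, every graph with $v\geq1$ vertices and at least $ct\sqrt{\log t}\cdot v$ edges has a $K_t$-minor.
\end{thm}

\begin{thm}[Kung \cite{Kung93}]\label{kung}
If $M\in\cU(\ell)$, then $\eps(M)\leq(\ell^{r(M)}-1)/(\ell-1)$.
\end{thm}

\begin{thm}[Balog--Szemer\'edi--Gowers; see {\cite[Section 2.5]{TV}}]\label{BSG}
There is a constant $C$ with the following property. Let $K\geq1$, and let $A$ be a finite non-empty subset of an abelian group in which $a_1+a_2=a_3+a_4$ has at least $|A|^3/K$ solutions. Then some $A'\subseteq A$ satisfies $|A'|\geq(2K)^{-C}|A|$ and $|A'+A'|\leq(2K)^C|A'|$.
\end{thm}

\begin{thm}[Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}]\label{PFR}
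For each prime $p$ there is a constant $C$ with the following property. If a non-empty set $A\subseteq\GF(p)^n$ satisfies $|A+A|\leq K|A|$, then $A$ is covered by at most $(2K)^C$ cosets of a subgroup of size at most $|A|$.
\end{thm}

\section{Outline of Proof}\label{sketch}

Our plan is the one that Hendrey and Wood \cite{HW} use for Petersen minors, which goes back to Mader \cite{Mader67,Mader68}. In a minor-minimal dense graph, contracting an edge is expensive, so every edge lies in many triangles. Deleting an edge also destroys the density hypothesis, so some vertex has low degree. The neighbourhood of that vertex is both small and dense, and the search for the minor starts there.

The first step carries over to matroids: in a minor-minimal matroid with $\lambda r$ points, the triangle graph has minimum degree at least $\lambda$. The second step does not, because a matroid has no vertices. Most of our work goes into replacing it. We show that the triangle graph nevertheless has a dense subgraph on roughly $\lambda$ elements, and that such a subgraph yields a flat of low rank with roughly $\lambda$ elements. Here ``roughly'' hides polynomial factors. A similar alternative between a small dense subgraph and a dense minor was proved for graphs by Norin, Postle and Song \cite{NPS}.

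Section~\ref{basic} shows that the triangle graph has no dense minor within an independent set. Section~\ref{sparse} takes a minimal counterexample to Theorem~\ref{local} and shows that the neighbourhood of a typical element has large rank over any flat of small rank. Section~\ref{roots} uses this to find a set of \emph{roots} whose neighbourhood cannot be covered by a flat of comparable rank. Section~\ref{hubs} joins the roots to one another through independent elements. This builds a forbidden dense minor and proves Theorem~\ref{local}. Section~\ref{low} treats matroids of low rank, again starting from an extremal minor with many triangles. Section~\ref{final} combines the two parts.

\section{Basic Results}\label{basic}

Fix $\ell\geq2$ and $t\geq3$.

\begin{lem}\label{contract}
Let $x$ be an element of a simple matroid $M$, and let $a:=\eps(M)-\eps(M/x)$. Then there are at least $(a-1)/2$ disjoint pairs that each form a triangle with $x$. If $a>1$ then $\deg(x)\geq a$. Moreover, a flat that avoids $x$ contains at most half of the neighbours of $x$, and at most one element of each such pair.
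\end{lem}

\begin{proof}
Let the lines through $x$ have sizes $s_1+1,s_2+1,\dots$. Then $a=1+\sum_i(s_i-1)$. The $i$-th line contains $\lfloor s_i/2\rfloor\geq(s_i-1)/2$ disjoint pairs, and it contributes $s_i$ to $\deg(x)$ if $s_i\geq2$. This gives the first two statements. A flat that avoids $x$ meets each of these lines in at most one element, which gives the third.
\end{proof}

The next lemma is a weak form of the bound for frame matroids in \cite{NNR}. We include a proof.

\begin{lem}\label{frame}
There is an integer $d\geq10$, with $d=O(\ell t\log(\ell t))$, such that the following holds. Let $M\in\cU(\ell)$ be simple with no $M(K_t)$-minor, let $G$ be its triangle graph, and let $I$ be independent in $M$. Then every minor of $G[I]$ with $v\geq1$ vertices has fewer than $dv$ edges.
\end{lem}

\begin{proof}
A \emph{frame} in a matroid consists of an independent set $I$, a graph on $I$, and for each edge $xy$ an element $e_{xy}$ such that $\{x,y,e_{xy}\}$ is a triangle. This triangle is the only circuit in $I+e_{xy}$, so distinct edges have distinct elements. We make two observations.

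First, contract $e_{xy}$. Then $x$ and $y$ become parallel and $I\setminus\{y\}$ is independent. Any triangle containing two elements of $I$, other than the pair $x,y$, remains a triangle, because $e_{xy}$ is not in its closure. Thus every minor of the graph of a frame is the graph of a frame in a minor of the matroid.

Second, suppose that the elements of a set of edges are independent, and that none of these edges is incident with $y$. Then we may add $e_{xy}$ and retain independence, since the other elements lie in $\cl(I\setminus\{y\})$ and $e_{xy}$ does not. In particular, the elements of any forest are independent.

With $c$ as in Theorem~\ref{KT}, put $k:=\lceil 2c\ell t\sqrt{\log t}\,\rceil$ and $d:=\max\{10,\lceil 2ck\sqrt{\log 2k}\,\rceil\}$. If the lemma fails, then $G[I]$ has a $K_{2k}$-minor. So some minor $N$ of $M$ has a frame whose graph is $K_{k,k}$, with parts $A$ and $B$ say.

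Fix $a_0\in A$, and let $Z:=\{e_{a_0b}:b\in B\}$. For $a\in A\setminus\{a_0\}$, the first observation shows that each $e_{ab}$ forms a triangle with $a$ and $a_0$ in $N/Z$. Since $N/Z\in\cU(\ell)$, the $k$ elements $e_{ab}$ with $b\in B$ fall into at most $\ell-1$ parallel classes of $N/Z$. Hence at least $k^2/\ell$ ordered pairs $(b,b')$ satisfy $e_{ab}\in\cl_N(Z+e_{ab'})$. By averaging, there is some $b_0\in B$ such that $e_{ab}\in\cl_N(Z+e_{ab_0})$ for at least $k(k-1)/\ell$ pairs $(a,b)$ with $a\neq a_0$.

The edges incident with $a_0$ or $b_0$ form a spanning tree of $K_{k,k}$. Let $G'$ be the spanning subgraph formed by the edges whose elements are spanned by the elements of this tree. Then $G'$ is connected, it has at least $k(k-1)/\ell+k\geq k^2/\ell$ edges, and its elements have rank $2k-1$. The elements of each cycle of $G'$ are dependent. Otherwise we could attach the remaining vertices one at a time, and the second observation would give $2k$ independent elements. Thus $M(G')$ is a restriction of $N$. But $G'$ has a $K_t$-minor by Theorem~\ref{KT}, a contradiction.
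\end{proof}

From now on $d$ is the integer given by Lemma~\ref{frame}, and $m:=100d$.

\begin{lem}\label{flat}
Let $M\in\cU(\ell)$ be simple with no $M(K_t)$-minor. Suppose that a non-empty set $S$ induces a subgraph of the triangle graph with minimum degree at least $\delta>0$. Then some flat of rank at most $5d|S|/\delta$ contains more than $\delta/2$ elements of $S$.
\end{lem}

\begin{proof}
Suppose not, and let $h:=\lceil 4d|S|/\delta\rceil+1$. Since $|S|\geq\delta$, we have $h-1\leq5d|S|/\delta$. We choose independent elements $x_1,\dots,x_h$ of $S$, taking $x_1$ arbitrarily. Given $x_1,\dots,x_j$ with $j<h$, their closure $F$ contains at most $\delta/2$ elements of $S$. So each of them has at least $\delta/2$ neighbours in $S\setminus F$. Hence some $x_{j+1}\in S\setminus F$ is adjacent to at least $j\delta/(2|S|)$ of them. The resulting independent set induces at least $\binom h2\delta/(2|S|)\geq dh$ edges, contrary to Lemma~\ref{frame}.
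\end{proof}

\section{Sparse Neighbourhoods}\label{sparse}

We now begin the proof of Theorem~\ref{local}. Let $M_0$ be a counterexample. Then $\eps(M_0)\geq2r(M_0)$, as otherwise a single point would serve as $N$. Let $\lambda$ be the largest even integer that is at most $\eps(M_0)/r(M_0)$, so that $\lambda\geq\eps(M_0)/(2r(M_0))$. Let $M$ be a minor-minimal minor of $M_0$ subject to $r(M)\geq1$ and $\eps(M)\geq\lambda r(M)$. Clearly $M$ is simple.

Until the end of Section~\ref{hubs}, write $E:=E(M)$, $n:=|E|$ and $r:=r(M)$, and let $G$ be the triangle graph of $M$. The following properties hold.
\begin{itemize}
\item[(i)] $n=\lambda r$, and $|F|\leq\lambda\,r(F)$ for every flat $F$.
\item[(ii)] Every flat of rank at most $m^{16}$ has fewer than $\lambda/m^{12}$ elements. In particular, $r>m^{16}$.
\item[(iii)] Each $y\in E$ has a set $N^+(y)$ of exactly $\lambda$ neighbours in $G$ such that every flat avoiding $y$ contains at most $\lambda/2$ of them.
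\end{itemize}
Property (i) follows from minimality under deletion, and (ii) holds because $M_0$ is a counterexample. For (iii), minimality gives $\eps(M/y)\leq\lambda(r-1)-1$. So Lemma~\ref{contract} provides $\lambda/2$ disjoint pairs that form triangles with $y$, and we let $N^+(y)$ be their union.

\begin{clm}\label{LS}
Every set of at most $2m^4\lambda$ elements induces fewer than $\lambda^2/m^7$ edges of $G$.
\end{clm}

\begin{proof}
Otherwise some set of at most $2m^4\lambda$ elements induces a subgraph of minimum degree at least $\lambda/(2m^{11})$. By Lemma~\ref{flat}, some flat of rank at most $20dm^{15}\leq m^{16}$ has more than $\lambda/(4m^{11})$ elements. This contradicts (ii).
\end{proof}

The next lemma is our main tool. If each element is assigned a flat of small rank, then a single flat accounts for almost all the neighbours that the assigned flats contain.

\begin{lem}\label{capture}
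Let $F$ be a flat. For each $z\in E$, let $U_z\supseteq F$ be a flat with $r(U_z)\leq r(F)+m$. Call an ordered pair $(z,x)$ \emph{captured} if $zx\in E(G)$ and $x\in U_z$. Then there is a flat $F'\supseteq F$ with $r(F')\leq r(F)+r/m^2$ such that at most $\lambda n/m^3$ captured pairs $(z,x)$ have $x\notin F'$.
\end{lem}

\begin{proof}
For a flat $F'\supseteq F$, define
$$\Phi(F'):=\sum_{z\in E}\bigl(r(U_z\cup F')-r(F')\bigr).$$
Then $\Phi(F)\leq mn$. By submodularity, no term of the sum increases when $F'$ is enlarged.

Suppose that more than $\lambda n/m^3$ captured pairs $(z,x)$ have $x\notin F'$. These pairs form a bipartite graph on two copies of $E$, and this graph has a subgraph $J$ of minimum degree at least $\lambda/(2m^3)$. Take a vertex $z_0$ on the first side of $J$. Let $X$ be a set of $\lceil\lambda/(2m^3)\rceil\leq\lambda$ neighbours of $z_0$ in $J$, and let $Z$ be the set of all neighbours of $X$ in $J$. At least $\lambda^2/(4m^6)$ edges of $J$ join $X$ to $Z$, and each edge of $G$ gives rise to at most two of them. So $X\cup Z$ induces at least $\lambda^2/(8m^6)\geq\lambda^2/m^7$ edges of $G$. By Claim~\ref{LS}, $|Z|\geq m^4\lambda$.

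Replace $F'$ by $\cl(F'\cup U_{z_0})$. This raises the rank by at most $m$. For each $z\in Z$, the new flat contains an element of $U_z$ that the old flat did not, namely a neighbour of $z$ in $X$. Hence the term of $\Phi$ indexed by $z$ drops by at least 1, and $\Phi$ drops by at least $m^4\lambda$.

Start from $F'=F$ and repeat this step for as long as possible. Since $\Phi\geq0$, there are at most $mn/(m^4\lambda)=r/m^3$ steps. So the rank rises by at most $r/m^2$ in total.
\end{proof}

For a flat $F$ and an element $y\notin F$, let $a_F(y)$ be the minimum of $|N^+(y)\setminus U|$ over all flats $U\supseteq F$ with $r(U)\leq r(F)+m$. For $y\in F$, put $a_F(y):=0$.

\begin{lem}\label{spread}
If $F$ is a flat with $r(F)\leq r/20$, then $\sum_{y\in E}a_F(y)\geq\frac25\lambda n$.
\end{lem}

\begin{proof}
For $y\notin F$, let $U_y$ attain the minimum in the definition of $a_F(y)$. For $y\in F$, let $U_y:=F$. Let $F'$ be given by Lemma~\ref{capture}. Then $r(F')\leq r/10$, so $|F'|\leq n/10$ by (i). By (iii), there are at least $\frac9{20}\lambda n$ pairs $(y,x)$ with $y\notin F'$ and $x\in N^+(y)\setminus F'$. At most $\lambda n/m^3\leq\lambda n/20$ of them are captured. Each of the others contributes 1 to $a_F(y)$.
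\end{proof}

\section{Roots}\label{roots}

Let $s:=\lfloor r/m^2\rfloor$. By (ii),
\begin{equation}\label{sbound}
\frac{r}{2m^2}\leq s\leq \frac{r}{m^2}.
\end{equation}

\begin{lem}\label{rootlem}
There is an independent set $R$ with $1\leq|R|\leq s$ such that $T:=\bigcup_{y\in R}N^+(y)$ has the following property. For every flat $F\supseteq R$ with $r(F)\leq ms/12$,
$$\sum_{x\in T\setminus F}\deg(x)\geq\tfrac14\lambda^2s.$$
\end{lem}

\begin{proof}
Choose $y_1,\dots,y_s$ independently and uniformly at random from $E$. Call $i$ \emph{new} if $y_i\notin\cl(\{y_1,\dots,y_{i-1}\})$, and let $R:=\{y_i:i\text{ is new}\}$. Then $R$ is non-empty and independent, and it spans every $y_i$. For each new $i$, choose $x_{i,1},\dots,x_{i,m}$ independently and uniformly at random from $N^+(y_i)$. Let $F_i$ be the flat spanned by all the elements chosen for the indices $1,\dots,i$, with $F_0=\emptyset$. Note that $r(F_i)\leq(m+1)s\leq r/20$.

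Condition on all choices for indices less than $i$, on $y_i$, and on $x_{i,1},\dots,x_{i,j-1}$. Suppose that $y_i\notin F_{i-1}$, so that $i$ is new. The flat spanned by the elements chosen so far contains $F_{i-1}$ and has rank at most $r(F_{i-1})+m$. So $x_{i,j}$ lies outside it with probability at least $a_{F_{i-1}}(y_i)/\lambda$. Sum over $j$ and average over $y_i$. By Lemma~\ref{spread}, the expectation of $r(F_i)-r(F_{i-1})$ is at least $2m/5$. Let $g$ be the conditional expectation of $r(F_s)$ given $y_1,\dots,y_s$. We have shown that
\begin{equation}\label{g}
\mathbb E\,g\geq\tfrac25ms.
\end{equation}

For $x\in E$, let $\mu(x)$ be the number of $y\in R$ with $x\in N^+(y)$, and define
$$\xi:=\sum_{x\in E}\max\{0,\ \mu(x)-\deg(x)/\lambda\}.$$
Let $p_x$ be the probability that $x\in N^+(y_1)$. Then $p_x\leq\deg(x)/n$ and $\sum_xp_x=\lambda$. If $\mu\geq0$ is an integer and $a\geq1$, then $\max\{0,\mu-a\}\leq\mu(\mu-1)/a$. We apply this with $a=\deg(x)/\lambda$, which is at least 1 by (iii). Since $\mu(x)$ is at most a binomial random variable with parameters $s$ and $p_x$,
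\begin{equation}\label{xi}
\mathbb E\,\xi\leq\sum_{x\in E}\frac{\lambda s^2p_x^2}{\deg(x)}\leq\frac{\lambda^2s^2}{n}=\frac{\lambda s^2}{r}\leq\frac{\lambda s}{m^2}.
\end{equation}
By (\ref{g}) and (\ref{xi}), we may fix $y_1,\dots,y_s$ so that $\lambda g/m-\xi\geq\lambda s/3$.

Now let $F\supseteq R$ be any flat with $r(F)\leq ms/12$. The rank of $F_s$ is at most $r(F)$ plus the number of chosen elements $x_{i,j}$ outside $F$. Taking the expectation over the $x_{i,j}$ gives
$$g\leq r(F)+\frac m\lambda\sum_{x\in T\setminus F}\mu(x).$$
Therefore
$$\sum_{x\in T\setminus F}\frac{\deg(x)}{\lambda}\geq\sum_{x\in T\setminus F}\mu(x)-\xi\geq\frac{\lambda g}{m}-\xi-\frac{\lambda\,r(F)}{m}\geq\frac{\lambda s}3-\frac{\lambda s}{12}=\frac{\lambda s}4.\qedhere$$
\end{proof}

\section{Hubs}\label{hubs}

Fix $R$ and $T$ as in Lemma~\ref{rootlem}. To each $x\in T$ assign one element $y\in R$ with $x\in N^+(y)$, called the \emph{owner} of $x$. Let $T_y$ be the set of elements owned by $y$, so that $|T_y|\leq\lambda$.

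A \emph{hub} is a set consisting of an element $z$, its \emph{centre}, and $2d$ neighbours of $z$ in $T$ with distinct owners. Take a maximal family of hubs such that $R$ and the hubs are pairwise disjoint and their union $I$ is independent.

\begin{clm}\label{fewhubs}
The family has fewer than $s$ hubs.
\end{clm}

\begin{proof}
Suppose that it contains $s$ hubs. In $G[I]$, contract each non-central element of these hubs onto its owner. Each of the $s$ centres is now adjacent to $2d$ elements of $R$. So $G[I]$ has a minor with $|R|+s\leq2s$ vertices and $2ds$ edges, contrary to Lemma~\ref{frame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $F:=\cl(I)$. By Claim~\ref{fewhubs}, $r(F)\leq(2d+2)s$.

For each $z\notin F$, let $X_z$ be a maximal set of neighbours of $z$ in $T$ that have distinct owners and form an independent set of $M/(F+z)$. Then $|X_z|<2d$, since otherwise another hub could be added to the family. Let $R_z$ be the set of owners of the elements of $X_z$, and let $U_z:=\cl((F+z)\cup X_z)$. By the maximality of $X_z$,
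\begin{equation}\label{dichotomy}
\text{every neighbour of $z$ in $T$ lies in $U_z$ or has its owner in $R_z$.}
\end{equation}
For $z\in F$, put $U_z:=F$. In all cases $r(U_z)\leq r(F)+m$, so Lemma~\ref{capture} applies. The resulting flat $F'$ contains $R$, and by (\ref{sbound}),
$$r(F')\leq(2d+2)s+r/m^2\leq(2d+4)s\leq ms/12.$$

Let $\mathcal P$ be the set of pairs $(z,x)$ such that $zx\in E(G)$, $z\notin F$ and $x\in T\setminus F'$. By Lemma~\ref{contract}, each $x\notin F$ has at least half of its neighbours outside $F$. So Lemma~\ref{rootlem} gives
\begin{equation}\label{lower}
|\mathcal P|\geq\tfrac18\lambda^2s.
\end{equation}

We now bound $|\mathcal P|$ from above using (\ref{dichotomy}). By the choice of $F'$, the number of pairs in $\mathcal P$ with $x\in U_z$ is at most $\lambda n/m^3$. By (i) and (\ref{sbound}), this is at most $2\lambda^2s/m$.

In every other pair, $x\in T_y$ and $z\in Z_y$ for some $y\in R$, where $Z_y:=\{z\notin F:y\in R_z\}$. Split each $Z_y$ into $\lceil|Z_y|/(m^4\lambda)\rceil$ parts of size at most $m^4\lambda$. Since $\sum_y|Z_y|\leq2dn\leq mn$, the total number of parts is at most $r/m^3+s\leq2s$. The union of $T_y$ and one part of $Z_y$ has at most $2m^4\lambda$ elements. By Claim~\ref{LS}, it contains at most $2\lambda^2/m^7$ ordered pairs of adjacent elements. Hence
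$$|\mathcal P|\leq\frac{2\lambda^2s}{m}+\frac{4\lambda^2s}{m^7}<\frac{\lambda^2s}{8}.$$
This contradicts (\ref{lower}), so $M_0$ does not exist.
\end{proof}

\section{Matroids of Low Rank}\label{low}

We start with a lemma on finite abelian groups. The first part of its proof is the standard argument that a set which is almost closed under addition is close to a subgroup.

\begin{lem}\label{fill}
Let $H$ be a finite abelian group, and let $0\in B\subseteq H$ with $|B|\geq|H|/K$. Then there is a subgroup $W$, generated by $O(\log 2K+\log\log 4|H|)$ elements of $B$, such that $B+W$ is a subgroup of $H$.
\end{lem}

\begin{proof}
Start with $W=\{0\}$, and write $S:=B+W$ as $W$ grows. While some $b\in B$ satisfies $|(S+b)\setminus S|>|S|/5$, add $b$ to the generators of $W$. Each step multiplies $|S|$ by at least $6/5$, so there are $O(\log2K)$ steps.

When this process stops, put $\delta(u):=|(S+u)\setminus S|/|S|$ for $u\in H$. Then $\delta(-u)=\delta(u)$ and $\delta(u+v)\leq\delta(u)+\delta(v)$. Since $S$ is invariant under $W$, we have $\delta\leq1/5$ on all of $S$. Let $H_0:=S-S$, which is exactly the set on which $\delta<1$. On $H_0$ we have $\delta\leq2/5$. So $\delta(u+v)<1$ for all $u,v\in H_0$, and $H_0$ is a subgroup. It contains $S$ because $0\in S$. The average of $\delta$ over $H_0$ is $1-|S|/|H_0|$, so $|S|\geq\frac35|H_0|$.

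We now fix $H_0$ and continue to enlarge $W$. Since $B\subseteq H_0$, the set $S$ stays inside $H_0$. Let $U:=H_0\setminus S$ and $\beta:=|U|/|H_0|\leq2/5$. We have $\sum_{u\in S}|U\cap(U+u)|\leq|U|^2$, so some $u\in S$ satisfies $|U\cap(U+u)|\leq\frac53\beta^2|H_0|$. Write $u=b+w$ with $b\in B$ and $w\in W$, and add $b$ to the generators of $W$. The new set $S$ contains both $S$ and $S+u$. So the new value of $\frac53\beta$ is at most the square of the old one. After $j$ such steps $\beta\leq(2/3)^{2^j}$. Hence $S=H_0$ after $O(\log\log4|H|)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowrank}]
Implied constants in this proof depend only on $q$. Let $M$ be the given matroid. Choose a simple minor $N$ of positive rank that maximises $\eps(N)/r(N)$, and put $n:=\eps(N)$. Then $\eps(M)\leq rn/r(N)\leq rn$. We may assume that $n>r(N)$, since otherwise $\eps(M)\leq r$. By maximality, contracting any element of $N$ loses at least $n/r(N)>1$ points. By Lemma~\ref{contract}, the triangle graph of $N$ has minimum degree at least $n/r$.

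Represent $N$ in $V:=\GF(q)^{r(N)}$. Let $A$ be the set of all non-zero scalar multiples of the representing vectors, so that $|A|=(q-1)n$. Each ordered pair of adjacent elements can be scaled to a pair $(a,a')\in A^2$ with $a+a'\in A$. So there are at least $n^2/r\geq|A|^2/(q^2r)$ such pairs. By the Cauchy--Schwarz inequality, $a_1+a_2=a_3+a_4$ has at least $|A|^3/(q^4r^2)$ solutions in $A$.

Regard $V$ as a vector space over $\GF(p)$, and apply Theorem~\ref{BSG} and then Theorem~\ref{PFR}. We obtain an additive subgroup $H$ of $V$ with $|H|\leq|A|$, and a coset of $H$ that contains at least $|A|/K$ elements of $A$, where $K=(2r)^{O(1)}$. Choose $a_0\in A$ in this coset, and let $B:=(A-a_0)\cap H$. Then $0\in B$ and $|B|\geq|A|/K\geq|H|/K$.

Since $|H|\leq q^r$, Lemma~\ref{fill} gives $b_1,\dots,b_j\in B$ with $j=O(\log2r)$ that generate a subgroup $W$ for which $H_0:=B+W$ is a subgroup. The vectors $a_0,a_0+b_1,\dots,a_0+b_j$ belong to $A$. Contract the corresponding elements of $N$, and let $\pi$ be the quotient map of $V$ by the $\GF(q)$-span of these vectors. Then $\pi(a_0)=0$ and $\pi(W)=\{0\}$, so
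$$\pi(H_0)=\pi(B)\subseteq\pi(A).$$
Thus every non-zero vector of the group $\pi(H_0)$ is parallel to an element of the contracted matroid.

Suppose that $\pi(H_0)$ contains $t$ vectors that are independent over $\GF(q)$. Then it contains all their $\GF(p)$-linear combinations, and these give a $\PG(t-1,p)$-minor of $M$, a contradiction. So $|\pi(H_0)|\leq q^{t-1}$, whence $|H_0|\leq q^{t+j}$. Finally,
$$\eps(M)\leq rn\leq r|A|\leq rK|H_0|\leq rKq^{j}q^t=(2r)^{O(1)}q^t.\qedhere$$
\end{proof}

For matroids that need not be representable we use a cruder estimate.

\begin{lem}\label{crude}
Let $w:=20d$. If $M\in\cU(\ell)$ has no $M(K_t)$-minor and $1\leq r(M)\leq2^w$, then $\eps(M)\leq(\ell\,r(M))^w$.
\end{lem}

\begin{proof}
Suppose not. Choose a simple minor $N$ of positive rank that maximises $\eps(N)/r(N)^w$, and let $n:=\eps(N)$ and $r:=r(N)$. Then $n>(\ell r)^w$, so $r>w$ by Theorem~\ref{kung}. By maximality, the number of points lost in contracting any element of $N$ is at least
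$$n\bigl(1-(1-1/r)^w\bigr)\geq\frac{wn}{2r}=:\delta.$$
Since $\delta>1$, Lemma~\ref{contract} shows that the triangle graph of $N$ has minimum degree at least $\delta$. By Lemma~\ref{flat}, some flat of rank at most $5dn/\delta=r/2$ has more than $wn/(4r)$ elements. By the maximality of $N$, this flat has at most $2^{-w}n$ elements. Hence $r>w2^w/4\geq2^w$, a contradiction.
\end{proof}

\section{Final Step}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is given by the crowns of Section~\ref{intro}. For the upper bound, let $M$ be $\GF(q)$-representable, with positive rank and no $M(K_t)$-minor. Let $N$ be the minor given by Theorem~\ref{local} with $\ell=q$. Since $M(K_t)$ is representable over every field and has rank $t-1$, the matroid $N$ has no $\PG(t-1,p)$-minor, where $p$ is the characteristic of $\GF(q)$. With $C$ as in Theorem~\ref{lowrank},
$$\frac{\eps(M)}{r(M)}\leq2m^{12}\eps(N)\leq2m^{12}(2m^{16})^Cq^t.$$
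For fixed $q$ we have $m=O(t\log t)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $M\in\cU(\ell)$ have positive rank and no $M(K_t)$-minor, and let $N$ be given by Theorem~\ref{local}. Since $d\geq10$, we have $m=100d\leq2^d$, so $r(N)\leq m^{16}\leq2^{20d}$. By Lemma~\ref{crude},
$$\frac{\eps(M)}{r(M)}\leq2m^{12}(\ell m^{16})^{20d}.$$
For fixed $\ell$, both $d$ and $m$ are $O(t\log t)$, so the right-hand side is $2^{O(t\log^2t)}$.
\end{proof}

\appendix
\section{Appendix}\label{app}

For completeness, we verify the known property of crowns that was used in Section~\ref{intro}.

\begin{lem}
A crown has no $M(K_t)$-minor.
\end{lem}

\begin{proof}
Consider a matroid represented in a vector space $V$, together with a subspace $W$ of dimension at most $t-3$. A \emph{direction} is a one-dimensional subspace of $V/W$ spanned by the image of an element. Let $\mathcal C$ be the class of matroids for which $V$, $W$ and the representation can be chosen so that the distinct directions are linearly independent. Crowns belong to $\mathcal C$, and $\mathcal C$ is closed under deletion. It is also closed under contraction. To contract a vector $v$, replace $V$ by $V/\langle v\rangle$ and $W$ by its image. This removes the direction of $v$, if there is one, and the other directions remain independent.

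A matroid of rank $t-1$ in $\mathcal C$ has at least two directions, say $L_1$ and $L_2$. For $i\in\{1,2\}$, the elements whose images do not span $L_i$ form a non-spanning set, and these two sets cover the ground set. But $K_t$ is not the union of two disconnected spanning subgraphs, because the complement of a disconnected graph is connected. Hence $M(K_t)\notin\mathcal C$.
\end{proof}

\end{document}
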